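\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\halfliminf}{\operatorname{lim\,inf}_*}
\newcommand{\halflimsup}{\operatorname{lim\,sup}^*}

\begin{document}
\title[A short proof of the Hele-Shaw limit]{A short proof of the Hele-Shaw limit of the porous medium equation with general initial density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
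We give a short, self-contained proof of the theorem of Kim and Po\v{z}\'ar on the stiff pressure limit of a porous medium model of tumor growth. Uniqueness of viscosity solutions of the limiting Hele-Shaw problem follows from one doubling of variables and explicit radial barriers. Existence and locally uniform convergence follow from the elliptic maximum principle for the time integral of the pressure. The free boundary is shown to have measure zero without any Lipschitz assumption. The tumor has finite perimeter if, near its boundary, the exterior density is below one and of bounded variation. An example shows that continuity of the exterior density is not enough for this last statement.
\end{abstract}
\maketitle

\section{Introduction}

We study the limit $m\to\infty$ of the solutions $\rho_m$ of
\begin{equation}\label{pme}
\rho_t-\Delta\rho^m=\rho\,G(p)\quad\text{in }Q:=\R^n\times(0,\infty),\qquad p=P_m(\rho):=\frac m{m-1}\rho^{m-1},
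\end{equation}
where $G\in C^1(\R)$, $G'<0$, and $G(p_M)=0$ for some $p_M>0$. We write $\gamma:=G(0)$. This is the tumor growth model of Perthame, Quir\'os and V\'azquez \cite{PQV}, with cell density $\rho$ and pressure $p$. Where it is positive, the pressure $p_m=P_m(\rho_m)$ solves
\begin{equation}\label{pressure}
p_t=(m-1)p\,(\Delta p+G(p))+|\nabla p|^2 .
\end{equation}

Convergence in $L^1$ was obtained in \cite{PQV}. Kim and Po\v{z}\'ar \cite{KP} proved locally uniform convergence, and identified the limit pressure as the viscosity solution of
\begin{equation}\label{FB}\tag{FB}
\left\{\begin{aligned}
-\Delta p&=G(p)&&\text{in }\{p>0\},\\
p_t&=g\,|\nabla p|^2&&\text{on }\partial\{p>0\},\\
\{\rho^E\ge1\}&\subset\cl{\{p>0\}},
\end{aligned}\right.
\end{equation}
in which $\rho^E(x,t):=e^{\gamma t}\rho_0^E(x)$ and $g:=1/(1-\rho^E)_+\in[1,\infty]$. Our purpose is to give a simpler proof of their theorem. The data are those of \cite{KP}:
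\begin{equation}\label{data}
\begin{gathered}
\Omega_0\subset\R^n\text{ is open and bounded},\qquad\partial\Omega_0\in C^{1,1},\\
\rho_0^E\in C(\R^n),\qquad0\le\rho_0^E<1,\qquad\lim_{|x|\to\infty}\rho_0^E(x)=0 .
\end{gathered}
\end{equation}
The limiting initial density is $\rho_0:=\max(\chi_{\Omega_0},\rho_0^E)$.

\subsection*{Initial data for $\rho_m$}
Let $p_0\in C(\R^n)$ solve $-\Delta p_0=G(p_0)$ in $\Omega_0$ and vanish elsewhere, so that $0<p_0\le p_M$ in $\Omega_0$. We start \eqref{pme} from
\begin{equation}\label{matched}
\rho_{0,m}:=\max\bigl(P_m^{-1}(p_0),\rho^E_{0,m}\bigr),
\end{equation}
where $\rho^E_{0,m}\in L^1\cap C^{1,1}(\R^n)$ and, for a fixed $\delta_0>0$,
\begin{equation}\label{initial}
0\le\rho^E_{0,m}<1-\delta_0,\qquad\rho^E_{0,m}\to\rho_0^E\text{ locally uniformly},\qquad m(1-\delta_0)^m\|D^2\rho^E_{0,m}\|_\infty\to0 .
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{KP}}]\label{main}
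Assume \eqref{data}--\eqref{initial}.
\begin{itemize}
\item[(a)] (Corollary~\ref{co:unique}, Theorem~\ref{th:exist}) Problem \eqref{FB} has a viscosity solution with initial support $\Omega_0$, and all such solutions have the same semicontinuous envelopes. The lower semicontinuous solution $p$ attains the initial data $p_0$ continuously.
\item[(b)] (Lemma~\ref{le:saturated}) $\{\rho^E\ge1\}\subset\cl{\{p>0\}}$.
\item[(c)] (Corollary~\ref{co:pressure}) $\halfliminf p_m=p$ and $\halflimsup p_m=p^*$. In particular, $p_m\to p$ uniformly on every compact set of continuity points of $p$.
\item[(d)] (Proposition~\ref{pr:density}) $\rho_m\to\chi_{\{p>0\}}+\rho^E\chi_{\{p=0\}}$ locally uniformly in $\cl Q\setminus\partial\{p>0\}$.
\item[(e)] (Corollary~\ref{co:unique}) $\partial\{p>0\}$ is a Lebesgue null set in $\cl Q$.
\item[(f)] (Proposition~\ref{pr:BV}) The set $\Omega(t):=\{p(\cdot,t)>0\}$ has finite perimeter if $\rho^E(\cdot,t)<1$ on $\partial\Omega(t)$ and $\rho_0^E$ is of bounded variation near $\partial\Omega(t)$.
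\end{itemize}
\end{theorem}

\begin{remark}
The statement differs from that of \cite{KP}, which we quote in its arXiv version, in three places. Part (e) is proved there for Lipschitz $\rho_0^E$, and we do not need this assumption. Part (f) is stated there without repeating the Lipschitz assumption. If that assumption is meant to remain in force, our (f) is more general. If it is not, the assertion is false, by Proposition~\ref{pr:example}. Finally, our meaning of ``initial support'' spells out two conventions that are used tacitly in \cite{KP}; see Remark~\ref{re:initial}.
\end{remark}

The proof in \cite{KP} has two main parts. The first is a comparison principle, proved as in \cite{K,P} by means of sup- and inf-convolutions and weak normal derivatives at a contact point. Perron's method then gives existence. The second is a convergence theorem for radial solutions with fixed boundaries, which needs boundary regularity, Aronson--B\'enilan estimates and a duality argument. These solutions serve as barriers in the general case. The extension to drifts in \cite{KPW} builds on the same radial solutions. Another approach to comparison, in \cite{CL} and recently in \cite{TZ}, interposes a $C^{1,1}$ set between two flows.

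We use none of these tools. For comparison we maximize one function of a pair of points, one in the support of the subsolution and one in the zero set of the supersolution. A radial barrier shows that the subsolution is fairly large at some point close to its free boundary. The supersolution is then equally large on a whole ball around that point, and a second radial barrier gives a contradiction. No slope of either function has to be defined.

For convergence we use $w_m=\int_0^te^{-\gamma s}\rho_m^m\,ds$. Its Laplacian is bounded, so it converges locally uniformly along a subsequence. Since $\rho_m$ is monotone in time, the pressure is trapped between difference quotients of $w_m$, and converges as well.

\subsection*{Formal derivation of the velocity law}
Near a free boundary point $(0,t_0)$, the limit $w$ of $w_m$ satisfies $\Delta w\approx e^{-\gamma t_0}(1-\rho^E)$ in $\{w>0\}$. If $p\approx\alpha\,(x_n+V(t-t_0))_+$, then
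\[
w(x,t_0)\approx e^{-\gamma t_0}\frac{\alpha}{2V}(x_n)_+^2,\qquad\text{and so}\qquad V=\frac{\alpha}{1-\rho^E}.
\]
In Section~\ref{se:limit} the maximum principle gives one half of this identity in the viscosity sense, and Hopf's lemma gives the other.

\subsection*{Outline}
Section~\ref{se:comparison} contains the comparison principle. In Section~\ref{se:integrated} we pass to the limit in $w_m$. In Section~\ref{se:limit} we identify the limit and prove convergence of the pressure and the density. Section~\ref{se:BV} treats the perimeter.

\begin{remark}
Integration in time is a classical device for Hele-Shaw flow \cite{EJ}, and was related to viscosity solutions by Kim and Mellet \cite{KM}. The weighted integral $w$ and its obstacle problem are due to Mellet, Perthame and Quir\'os \cite{MPQ}. They also suggested, without carrying it out, that the viscosity velocity law could be derived from it. For recent uses of this transform see \cite{CKM}. In Section~\ref{se:comparison}, the dilation of time, the flat part of the penalization (which imitates the convolution set $\Xi_r$) and the barrier in Lemma~\ref{le:super} come from \cite{KP}. Extremal pairs of points are used to compare flows in \cite{CL}. The subsolutions of \eqref{pme} below follow \cite{KP,KPW}. Lemma~\ref{le:nondeg} is a form of Caffarelli's nondegeneracy estimate \cite{C}, and Proposition~\ref{pr:BV} adapts the $BV$ estimate of Brezis and Kinderlehrer \cite{BK}.
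\end{remark}

\section{Viscosity solutions and comparison principle}\label{se:comparison}

\subsection{Notation}
For a function $u$ on a set $E$, we denote its upper and lower semicontinuous envelopes on $\cl E$ by $u^{*,E}$ and $u_{*,E}$, and omit $E$ when $E=Q$. The half-relaxed limits $\halflimsup f_m$ and $\halfliminf f_m$ at $(x,t)$ are the upper and lower limits of $f_m(y,s)$ as $(y,s,m)\to(x,t,\infty)$. We put
\[
S(u):=\cl{\{u>0\}}\subset\cl Q,\qquad S_t(u):=\{x:(x,t)\in S(u)\}.
\]
We shall use two standard facts about viscosity solutions of
\begin{equation}\label{elliptic}
-\Delta z=G(z).
\end{equation}
A bounded subsolution and a bounded supersolution in a bounded open set are ordered if they are ordered on its boundary \cite[Theorem~3.3]{CIL}. If $z\ge0$ is a subsolution, then $z+\gamma|x|^2/2n$ is subharmonic.

\subsection{Viscosity solutions}
We use the definition by barriers from \cite{KP}. A \emph{parabolic neighborhood} is a set $E=U\cap\{t\le\tau\}$ with $U$ open, and $\partial_PE:=\cl E\setminus E$. For $A\subset\cl E$, we write $u\prec v$ on $A$ if
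\[
u^{*,E}<v_{*,E}\quad\text{on }A\cap\cl{\{u>0\}\cap E}.
\]
Let $\phi$ be $C^{2,1}$ on an open set, with $\nabla\phi\ne0$ on $\partial\{\phi>0\}$. It is a \emph{superbarrier} if $g<\infty$ on $\{\phi\le0\}$ and, for some $c>0$,
\[
-\Delta\phi-G(\phi)>c\ \text{ in }\{\phi>0\},\qquad\phi_t-g|\nabla\phi|^2>c\ \text{ on }\partial\{\phi>0\}.
\]
It is a \emph{subbarrier} if instead both expressions are less than $-c$. No finiteness of $g$ is then required.

\begin{definition}\label{de:visc}
Let $u:Q\to[0,\infty)$ be locally bounded. Below, $E\subset Q$ is any bounded parabolic neighborhood, and barriers are defined near $\cl E$.
\begin{itemize}
\item[(i)] $u$ is a subsolution if, for every superbarrier $\phi$, $u\prec\phi$ on $\partial_PE$ implies $u\prec\phi$ on $\cl E$.
\item[(ii)] $u$ is a supersolution if $\{g=\infty\}\cap Q\subset\cl{\{u_*>0\}}$ and, for every subbarrier $\phi$, $\phi\prec u$ on $\partial_PE$ implies $\phi\prec u$ on $\cl E$.
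\item[(iii)] $u$ is a solution with initial support $\Omega_0$ if it is both, is bounded on each strip $\R^n\times(0,T)$, and satisfies $u_*(\cdot,0)>0$ in $\Omega_0$ and $S_0(u)\subset\cl{\Omega_0}$.
\end{itemize}
\end{definition}

\begin{remark}\label{re:initial}
In \cite{KP} the initial condition reads $\{u^*(\cdot,0)>0\}=\{u_*(\cdot,0)>0\}=\Omega_0$, and our solution satisfies it. The uniqueness proof there also uses that the support neither enters from infinity nor jumps at $t=0$. This is what (iii) records, and neither restriction can be omitted. To see why, let $n=1$, $G(p)=1-p$ and $\rho_0^E=0$. For $t<1$, the function $1-\cosh y+t^{-2}\sinh y$ with $y=(x-1/t)_+$ is a classical solution that enters from infinity. Also, the length of an isolated interval obeys $\ell'=2\tanh(\ell/2)$. Running this law backwards, and cutting every interval in half at the times $2^{-k}$, gives a nonzero flow whose pressure tends uniformly to zero as $t\to0$.
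\end{remark}

\subsection{Basic properties of solutions}
In this subsection $u$ is a subsolution, $v$ is a supersolution, and $S=S(u)$.

\begin{lemma}\label{le:barrier}
Let $D$ be open and bounded with $\cl D\subset Q$, and let $\phi$ be defined near $\cl D\cap\{t\le t_0\}$.
\begin{itemize}
\item[(a)] If $\phi$ is a superbarrier and $u^*<\phi$ on $S\cap\partial D\cap\{t\le t_0\}$, then the same holds with $D$ in place of $\partial D$.
\item[(b)] If $\phi$ is a subbarrier and $\phi<v_*$ on $\cl{\{\phi>0\}}\cap\partial D\cap\{t\le t_0\}$, then the same holds with $D$ in place of $\partial D$.
\end{itemize}
\end{lemma}

\begin{proof}
By compactness and semicontinuity the hypotheses persist up to some time $\tau>t_0$. Apply the definition to $E=D\cap\{t\le\tau\}$. The points of $D\cap\{t\le t_0\}$ are interior to $E$, so the envelopes relative to $E$ and to $Q$ agree there.
\end{proof}

\begin{lemma}\label{le:slice}
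Let $z\ge0$ be upper semicontinuous in $Q$. Suppose that, for smooth $\phi$, we have $-\Delta\phi\le G(z)$ at each strict local maximum of $z-\phi$ where $z>0$. Then $z(\cdot,t)$ is a subsolution of \eqref{elliptic} in $\R^n$ for every $t>0$. Under the symmetric hypothesis on minima, a lower semicontinuous $z\geq0$ is a supersolution of \eqref{elliptic} in each set $\{z(\cdot,t)>0\}$. These statements apply to $u^*$ and $v_*$ respectively.
\end{lemma}

\begin{proof}
Adding a quartic term makes any local maximum strict. Let $z(\cdot,t_0)-\varphi$ have a strict local maximum at $x_0$. If $z(x_0,t_0)=0$, then $\varphi$ has a local minimum at $x_0$, and $-\Delta\varphi(x_0)\le0<G(0)$. Otherwise, $z-\varphi-k(t-t_0)^2$ has local maxima $(x_k,t_k)\to(x_0,t_0)$ as $k\to\infty$, with $z(x_k,t_k)\to z(x_0,t_0)$, and we pass to the limit.

If the hypothesis failed for $u^*$, then $\phi$, normalized to touch $u^*$, would be a positive superbarrier near the point of contact. This contradicts Lemma~\ref{le:barrier} in a small ball. The arguments for supersolutions are the same.
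\end{proof}

The next lemma says that a hole in the support of $u$ closes slowly unless the pressure around it is high. For $r,\kappa>0$ put
\begin{equation}\label{profile}
K:=\frac nr+\frac{3\gamma}\kappa,\qquad f(d):=\frac\kappa K\bigl(1-e^{-Kd}\bigr).
\end{equation}

\begin{lemma}\label{le:hole}
Let $0<t_1<t_0$, $0<\delta\le1/K$, and $\varrho(t)=\varrho_0+W(t_0-t)$ with $\varrho_0\ge r$ and $W>0$. Suppose that, for $t_1\le t\le t_0$,
\begin{itemize}
\item[(i)] $S_{t_1}$ does not meet $\cl B_{\varrho(t_1)}(y)$;
\item[(ii)] $\kappa\,g(\cdot,t)<W$ on $\cl B_{\varrho(t)}(y)$;
\item[(iii)] $u^*(\cdot,t)<f(\delta)$ on $\partial B_{\varrho(t)+\delta}(y)$.
\end{itemize}
Then $S_t$ does not meet $\cl B_{\varrho(t)}(y)$ for $t_1\le t\le t_0$. If $u^*\le M$ for $t\le t_0$, then {\rm(iii)} holds with $\delta=1/K$ once $\kappa$ is large in terms of $r$ and $M$.
\end{lemma}

\begin{proof}
Let $d=|x-y|-\varrho(t)$ and $\phi=f(d)$. To make $\phi$ smooth, modify $f$ on $\{d<-r/4\}$ so that it stays negative and is constant for $d\le-r/2$. For $0\le d\le\delta$ and $t\le t_0$,
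\[
-\Delta\phi=\kappa e^{-Kd}\Bigl(K-\frac{n-1}{|x-y|}\Bigr)\ge\frac{3\gamma}e>G(\phi).
\]
On $\{d=0\}$ we have $\phi_t=\kappa W>g|\nabla\phi|^2$, and $g<\infty$ where $d\le0$. So $\phi$ is a superbarrier near $\cl D\cap\{t\le t_0\}$, where $D=\{d<\delta,\ t_1<t<t_0+1\}$.

On the lateral boundary, $u^*<\phi$ by (iii). On the bottom, suppose that $u^*-\phi$ had a nonnegative maximum over $S$. By (i) and (iii) it would be attained where $0<d<\delta$. It would then be a local maximum of $(u^*-\phi)(\cdot,t_1)$, and Lemma~\ref{le:slice} would give $-\Delta\phi\le G(u^*)\le G(\phi)$, which is false. Hence Lemma~\ref{le:barrier} applies, and $\phi>0$ on $S\cap D\cap\{t\le t_0\}$. For the last assertion, note that $f(1/K)\to\infty$ as $\kappa\to\infty$.
\end{proof}

\begin{lemma}\label{le:super}
The sets $\{v_*(\cdot,s)>0\}$, $s>0$, are nondecreasing in $s$ and contain $\{\rho^E(\cdot,s)>1\}$. If $v_*(\cdot,0)>0$ in $\Omega_0$, they also contain $\cl{\Omega_0}$.
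\end{lemma}

\begin{proof}
Fix $\alpha>0$ with $2n\alpha<G(\alpha)$. Suppose that $v_*(\cdot,s_1)>0$ on $\cl B_{\varrho_1}(y)$ for some $s_1>0$. For $c\geq 0$ put
\[
\varrho(s)=\varrho_1e^{c(s-s_1)},\qquad\phi=\alpha\bigl(\varrho(s)^2-|x-y|^2\bigr).
\]
This is a subbarrier as long as $\varrho\le1$ and $c<2\alpha g$ on $\{\phi=0\}$. By Lemma~\ref{le:slice}, $(\phi-v_*)(\cdot,s_1)$ has no nonnegative maximum on $\cl B_{\varrho_1}(y)$. So Lemma~\ref{le:barrier}, in a cylinder over $B_2(y)$, gives $v_*(\cdot,s)>0$ on $\cl B_{\varrho(s)}(y)$ for as long as those two conditions hold.

The choice $c=0$ gives monotonicity. If $\rho^E(x,s)>1$, then $g=\infty$ near $(x,s)$. Hence $v_*>0$ at points $(y,s_1)$ arbitrarily close to $(x,s)$ with $s_1<s$. Any $c$ is allowed in this region, so the ball can reach $x$ by time $s$. Finally, each $x\in\cl{\Omega_0}$ lies in the closure of a ball $B_{\varrho_0}(y)\subset\Omega_0$ with $\varrho_0\le1/2$. Take $c=\alpha$, and let $s_1\downarrow0$ and then $\varrho_1\uparrow\varrho_0$. This gives $v_*(x,s)>0$ for all small $s>0$.
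\end{proof}

\subsection{Comparison principle}

\begin{theorem}\label{th:comparison}
Let $u$ be a subsolution, bounded on each strip, with $S_0(u)\subset\cl{\Omega_0}$. Let $v$ be a supersolution with $v_*(\cdot,0)>0$ in $\Omega_0$. Then $S(u)\cap\{t\le T\}$ is compact for every $T$, and for $0<t<s$
\[
S_t(u)\subset\{v_*(\cdot,s)>0\},\qquad u^*(\cdot,t)\le v_*(\cdot,s).
\]
\end{theorem}

\subsection{Proof of the comparison principle}
We write $u,v,S$ for $u^*,v_*,S(u)$, and fix $T>0$. Take $r=\varrho_0=1$, $t_0=T$, $\kappa$ large and $W=3\kappa$ in Lemma~\ref{le:hole}. If $|y|$ is large, then $g\le2$ on $\cl B_{1+WT}(y)\times[0,T]$, and this ball misses $S_{t_1}$ for all small $t_1$. So $y\notin S_t$ for $t\le T$, which proves compactness. Comparison for \eqref{elliptic} in a neighborhood of $S_t$ now shows that, for $t,s>0$ and $\xi\in\R^n$,
\begin{equation}\label{supports}
S_t+\xi\subset\{v(\cdot,s)>0\}\quad\Longrightarrow\quad u(\cdot,t)\le v(\cdot+\xi,s).
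\end{equation}
It remains to prove the inclusion in the theorem.

\subsubsection{Doubling of variables}
Fix $0<\e<1$ and set $\lambda=1+\e$ and $\omega=\frac\e3(1-e^{-\gamma\e})$. Let
\[
R(\theta):=r\bigl(1+\sqrt\theta\bigr).
\]
We choose $r>0$ so small that
\begin{itemize}
\item $v(\cdot,\e)>0$ within distance $R(T)$ of $\cl{\Omega_0}$, which is possible by Lemma~\ref{le:super};
\item $|\rho^E(x,t)-\rho^E(y,t)|<\omega$ whenever $|x-y|\le3R(T)$ and $t\le T$.
\end{itemize}
Consider
\[
\Psi:=s-\lambda t-\Bigl(\frac{|x-y|}r-1\Bigr)_+^2\qquad\text{on the closed set}\quad\{(x,t)\in S,\ v(y,s)=0,\ 0\le t,s\le T\}.
\]
We claim that $\Psi\le\e$. Taking $x=y$, this gives $v(\cdot,s)>0$ on $S_t$ whenever $\lambda t+\e<s\le T$. As $\e$ and $T$ are arbitrary, the theorem will follow.

Suppose instead that $\Psi$ has a maximum $\mu>\e$, attained at $(x_0,t_0,y_0,s_0)$. Then $\theta_0:=s_0-\lambda t_0-\mu$ lies in $[0,T]$, and $|x_0-y_0|\le R(\theta_0)$. Let $t>0$ and $\lambda t+\mu<s\le T$. By maximality, $S_t+\xi\subset\{v(\cdot,s)>0\}$ for all $|\xi|<R(s-\lambda t-\mu)$. Since $v(y_0,s_0)=0$, it follows that
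\begin{equation}\label{hole}
|x-y_0|\ge R\bigl(\theta_0+\lambda(t_0-t)\bigr)\qquad\text{if }x\in S_t,\ 0<t<t_0 .
\end{equation}
By \eqref{supports} it also follows that
\begin{equation}\label{order}
u(x,t)\le v(y,s)\qquad\text{if }|x-y|<R(s-\lambda t-\mu).
\end{equation}

\subsubsection{Contact}
We have $s_0>t_0+\e$, so $v(y_0,\e)=0$ by Lemma~\ref{le:super}. By the choice of $r$, $x_0\notin\cl{\Omega_0}$, and hence $t_0>0$. The same lemma gives $\rho^E(y_0,s_0)\le1$, and therefore
\[
h:=1-\rho^E(y_0,t_0)\ge1-e^{-\gamma\e}.
\]
Put $g_\pm=1/(h\mp\omega)$. Since $\omega\le\e h/3$, we have $g_+<\lambda g_-$. On $\cl B_{3R(T)}(y_0)$,
\begin{equation}\label{gpm}
g(\cdot,t)<g_+\ \text{ for $t$ near $t_0$},\qquad g(\cdot,s)>g_-\ \text{ for }s\ge t_0 .
\end{equation}

\subsubsection{A point of high pressure}
Let $V:=R'(\theta_0)\in(0,\infty]$. Given $0<\kappa<\lambda V/g_+$, put $W=\kappa g_+$ and $\varrho(t)=R(\theta_0)+W(t_0-t)$. Since $W<\lambda V$,
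\begin{equation}\label{inside}
\varrho(t)<R\bigl(\theta_0+\lambda(t_0-t)\bigr)\qquad\text{for $t<t_0$ close to $t_0$}.
\end{equation}
By \eqref{hole} and \eqref{gpm}, conditions (i) and (ii) of Lemma~\ref{le:hole} hold with $y=y_0$ whenever $t_1$ is close to $t_0$. The conclusion of that lemma fails at $(x_0,t_0)$, so (iii) must fail. In particular $\kappa$ cannot be arbitrarily large. Hence $V<\infty$, that is, $\theta_0>0$.

Since $g_+<\lambda g_-$, we can now fix $\kappa$ with
\[
V/g_-<\kappa<\lambda V/g_+ .
\]
For small $\delta>0$ take $t_1=t_0-\delta$. The failure of (iii) gives a point $(\hat x,\hat t)$ with
\begin{equation}\label{high}
t_0-\delta\le\hat t\le t_0,\qquad\hat R:=|\hat x-y_0|=\varrho(\hat t)+\delta,\qquad u(\hat x,\hat t)\ge f(\delta)=\kappa\delta+O(\delta^2).
\end{equation}

\subsubsection{A barrier centered at this point}
Choose $\kappa'<\kappa$ and $V<V_1<V_2<\kappa'g_-$, independently of $\delta$. Put
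\[
s_1=s_0-\frac{2\delta}{V_2-V_1},\qquad a(s)=\hat R-\delta-\delta^2-V_1(s_0-s).
\]
Let $\delta$ be small and $s_1\le s\le s_0$. Since $R'<V_1$ near $\theta_0$ and $R(\theta_0)>r$, \eqref{inside} yields
\[
R(s-\lambda\hat t-\mu)\ge\varrho(\hat t)-V_1(s_0-s)>a(s)>r .
\]
So $v(\cdot,s)\ge f(\delta)$ on $\cl B_{a(s)}(\hat x)$, by \eqref{order} and \eqref{high}. In $D=\{a(s)<|y-\hat x|<\hat R+1,\ s_1<s<s_0+1\}$ consider
\[
\phi(y,s)=\frac{\kappa'}K\bigl(e^{Kd}-1\bigr),\qquad d=\hat R-V_2(s_0-s)-|y-\hat x| .
\]
On $\cl D\cap\{s\le s_0\}$ we have $d\le\delta+\delta^2-(V_2-V_1)(s_0-s)$. Hence $\phi<0$ at $s=s_1$, and
\[
\phi\le\kappa'\delta+O(\delta^2)<f(\delta)
\]
throughout this set. Thus $\phi<v$ on the inner sphere, and clearly $\phi<0$ on the outer one.

Moreover $-\Delta\phi<0<G(\phi)$, because $K>n/r$ and $\delta$ is small. The set $\{d=0\}$ lies within distance $2\hat R<3R(T)$ of $y_0$, so there $\phi_s=\kappa'V_2<g|\nabla\phi|^2$ by \eqref{gpm}. Therefore $\phi$ is a subbarrier and Lemma~\ref{le:barrier} applies. The point $(y_0,s_0)$ lies in $D\cap\{d=0\}$, and so $v(y_0,s_0)>0$. This contradiction completes the proof.\qed

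\subsection{Uniqueness for \eqref{FB}}

\begin{corollary}\label{co:unique}
If $u$ and $v$ are solutions with initial support $\Omega_0$, then $u^*=v^*$ and $u_*=v_*$. Moreover $\partial\{u_*>0\}$ has measure zero.
\end{corollary}

\begin{proof}
Letting $s\downarrow t$ in Theorem~\ref{th:comparison} gives $u^*\le v^*$, and letting $t\uparrow s$ gives $u_*\le v_*$. Now exchange $u$ and $v$. Next take $v=u$. If $(x,t)\in Q\cap\partial\{u_*>0\}$, then $u_*(x,s)>0$ for all $s>t$. So each line $\{x\}\times(0,\infty)$ meets the free boundary at most once, and Fubini's theorem applies.
\end{proof}

\section{Convergence of the time-integrated pressure}\label{se:integrated}

We need only the basic theory of \eqref{pme} for fixed $m$; see \cite{V,PQV}. The weak solution $\rho_m$ is continuous on $\cl Q$ and classical in $Q\cap\{\rho_m>0\}$, and bounded weak sub- and supersolutions obey the comparison principle.

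\begin{lemma}\label{le:monotone}
For large $m$, $\rho_m$ is nondecreasing in time and $p_0\le p_m\le p_M$.
\end{lemma}

\begin{proof}
If $\psi$ is $C^{1,1}$ in space and $0\le\psi\le\theta<1$, then
\begin{equation}\label{dilute}
\Delta\psi^m+\psi\,G(P_m(\psi))\ge\bigl[G(P_m(\theta))-m\theta^{m-2}\|\Delta\psi\|_\infty\bigr]\psi .
\end{equation}
By \eqref{initial}, $\rho^E_{0,m}$ is therefore a stationary subsolution for large $m$. So is $\psi=P_m^{-1}(p_0)$, since $\psi^m\in C^1(\R^n)$ and $\Delta\psi^m+\psi G(p_0)=\nabla\psi\cdot\nabla p_0\ge0$ in $\Omega_0$. Hence $\rho_m(\cdot,h)\ge\rho_{0,m}$ for $h>0$, and comparison gives $\rho_m(\cdot,t+h)\ge\rho_m(\cdot,t)$. The upper bound follows by comparison with the constant solution $P_m^{-1}(p_M)$.
\end{proof}

Consequently $\rho_m\le1+o(1)$ and $p_m-\rho_m^m\to0$, both uniformly. Define
\[
w_m(x,t):=\int_0^te^{-\gamma s}\rho_m^m(x,s)\,ds .
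\]
Multiplying \eqref{pme} by $e^{-\gamma t}$ and integrating in time, we obtain for every $t$, in the sense of distributions,
\begin{equation}\label{wm}
\Delta w_m=e^{-\gamma t}\rho_m-\rho_{0,m}+\int_0^te^{-\gamma s}\rho_m\bigl(\gamma-G(p_m)\bigr)\,ds .
\end{equation}
Thus $w_m$, $\partial_tw_m$ and $\Delta w_m$ are uniformly bounded, and the $w_m$ are uniformly Lipschitz. From any sequence $m\to\infty$ we extract a subsequence along which $w_m\to w$ locally uniformly in $\cl Q$. We work along this subsequence until Corollary~\ref{co:pressure}, and \emph{define}
\[
p:=\halfliminf p_m .
\]
This function is lower semicontinuous and nondecreasing in time, and $p_0\le p\le p_M$. Since $\rho_m=P_m^{-1}(p_m)$, we have $\rho_m\to1$ locally uniformly in $\{p>0\}$.

\begin{lemma}\label{le:obstacle}
We have $\halflimsup p_m=p^*$, $p=p^*$ almost everywhere, and $w=\int_0^te^{-\gamma s}p\,ds$. In particular $\{w>0\}=\{p>0\}\cap Q$. For each $t$, the function $w(\cdot,t)$ is $C^1$ with bounded Laplacian, and
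\begin{equation}\label{obstacle}
\Delta w=F\chi_{\{w>0\}}\le F,\qquad F:=e^{-\gamma t}-\rho_0+\int_0^te^{-\gamma s}\bigl(\gamma-G(p)\bigr)\,ds .
\end{equation}
With $H:=e^{-\gamma t}(1-\rho^E)$, we have
\begin{equation}\label{FH}
F\le H+Cw\ \text{ everywhere},\qquad F\ge H\ \text{ for }x\notin\Omega_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar p=\halflimsup p_m$. A weighted mean of $\rho_m^m$ over a time interval lies between the values at its endpoints. Since $w_m\to w$ locally uniformly, it follows that
\[
\bar p(x,t)\le\frac{w(x,s)-w(x,t)}{\int_t^se^{-\gamma\tau}\,d\tau}\le p(x,s)\qquad\text{for }0\le t<s .
\]
Letting $s\downarrow t$ gives $\bar p\le p^*$, and the reverse inequality is clear. For fixed $x$, the intervals $(p(x,t),\bar p(x,t))$ are disjoint. So $p=p^*=\lim p_m$ for all but countably many $t$, and dominated convergence gives the formula for $w$.

At a point where $p_m\to p$, either $p=0$ or $\rho_m\to1$. In both cases $\rho_m(\gamma-G(p_m))\to\gamma-G(p)$. Also $\rho_{0,m}\to\rho_0$ pointwise. So \eqref{wm} gives $\Delta w\le F$, with equality in $\{w(\cdot,t)>0\}$. As $\Delta w$ is bounded, $w(\cdot,t)\in C^1\cap W^{2,2}_{\rm loc}$, and $\Delta w=0$ almost everywhere on $\{w(\cdot,t)=0\}$. Finally, \eqref{FH} follows from $0\le\gamma-G(p)\le Cp$.
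\end{proof}

\begin{lemma}\label{le:saturated}
$\{\rho^E\ge1\}\subset S(p)$.
\end{lemma}

\begin{proof}
If $(x_0,t_0)\notin S(p)$, then $w(\cdot,t_1)$ vanishes near $x_0$ for some $t_1>t_0$. There $0=\Delta w\le H$. Hence $\rho^E(x_0,t_1)\le1$, and so $\rho^E(x_0,t_0)<1$.
\end{proof}

We shall use the maximum principle in the following form. Let $B$ be a ball, $z\in C(\cl B)$, and let $q\ge0$ be a quadratic polynomial. Then
\begin{equation}\label{MP}
\Delta z\ge\Delta q\ \text{ in }B\cap\{z>0\}\quad\text{and}\quad z\le q\ \text{ on }\partial B\qquad\Longrightarrow\qquad z\le q\ \text{ in }B .
\end{equation}
Indeed, $z-q$ is subharmonic in $\{z>q\}$ and vanishes on the boundary of that set.

\begin{lemma}\label{le:nondeg}
Let $x_0\notin\cl{\Omega_0}$ and $t_0\ge0$. Let $q\ge0$ be a quadratic form with $\Delta q<H(x_0,t_0)$. If
\[
w(x,t_0)\le q(x-x_0)+o(|x-x_0|^2)\qquad\text{as }x\to x_0,
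\]
then $(x_0,t_0)\notin S(p)$.
\end{lemma}

\begin{proof}
Add a small multiple of $|x|^2$ to $q$, keeping $\Delta q<H(x_0,t_0)$. For a small ball $B$ centered at $x_0$, we then have $w(\cdot,t_0)<q(\cdot-x_0)$ on $\partial B$. By Lemma~\ref{le:obstacle}, we also have $\Delta w(\cdot,t)\ge\Delta q$ in $B\cap\{w(\cdot,t)>0\}$ for $t$ near $t_0$. If $(x_1,t_1)$ is close to $(x_0,t_0)$, then by continuity \eqref{MP} applies to $w(\cdot,t_1)$ and $q(\cdot-x_1)$. It gives $w(x_1,t_1)=0$.
\end{proof}

\section{Convergence to the viscosity solution}\label{se:limit}

\begin{theorem}\label{th:exist}
The function $p$ is a viscosity solution of \eqref{FB} with initial support $\Omega_0$, and $p_*(\cdot,0)=p^*(\cdot,0)=p_0$.
\end{theorem}

\begin{proof}
\textbf{1. The interior equation.} Let $p^*-\phi$ have a strict local maximum at a point of $Q$ where $p^*>0$. Along a subsequence, $p_m-\phi$ has local maxima converging to this point, and the values of $p_m$ there converge to that of $p^*$. At these maxima \eqref{pressure} gives
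\[
\phi_t\le(m-1)p_m\bigl(\Delta\phi+G(p_m)\bigr)+|\nabla\phi|^2 .
\]
Dividing by $m$, we obtain $-\Delta\phi\le G(p^*)$ in the limit. Minima of $p-\phi$ are treated in the same way. By Lemma~\ref{le:slice}, for each $t>0$ the function $p^*(\cdot,t)$ is a subsolution of \eqref{elliptic} in $\R^n$, and $p(\cdot,t)$ is a supersolution where it is positive.

\smallskip
\textbf{2. The initial data.} Lemma~\ref{le:nondeg} with $t_0=0$ and $q=0$ gives $S_0(p)\subset\cl{\Omega_0}$. The function $z=p^*(\cdot,0)$ is the decreasing limit of $p^*(\cdot,t)$ as $t\downarrow0$. It is thus a subsolution of \eqref{elliptic}, and it vanishes outside $\cl{\Omega_0}$. At $x\in\partial\Omega_0$ the set $\cl{\Omega_0}$ has density $1/2$. The mean value inequality and upper semicontinuity give $z(x)\le z(x)/2$, so $z(x)=0$. By comparison, $z\le p_0$. We already know that $p\ge p_0$.

\smallskip
\textbf{3. $p$ is a subsolution.} Let $E=U\cap\{t\le\tau\}$, and let $\phi$ be a superbarrier with $p\prec\phi$ on $\partial_PE$. By compactness, for small $\eta>0$ the function $\psi=\phi-\eta$ has the same two properties, and $\nabla\psi\ne0$ on $\cl E\cap\{\psi=0\}$. The contact set
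\[
Z:=\cl{\{p>0\}\cap E}\cap\{p^{*,E}\ge\psi\}
\]
is a compact subset of $E$. It suffices to show that $Z$ has no point with $t<\tau$. Indeed, $p$ is continuous from the left in time, so we then have $p\le\phi-\eta$ on all of $\{p>0\}\cap E$. This implies $p\prec\phi$ on $\cl E$.

Suppose that the earliest time $t_0$ in $Z$ is less than $\tau$, and let $Z_0=Z\cap\{t=t_0\}$. The points of $Z_0$ are interior to $E$ and belong to $S(p)$. Also $p\le\psi_+$ in $E\cap\{t<t_0\}$. If $\psi>0$ on $Z_0$, then a maximum point of $p^*-\psi$ over $Z_0$ is a local maximum of $(p^*-\psi)(\cdot,t_0)$. Step 1 gives $-\Delta\psi\le G(p^*)\le G(\psi)$ there, which is impossible for a superbarrier.

So $\psi\le0$ at some $(x_0,t_0)\in Z_0$. At this point $g<\infty$, and thus $H=e^{-\gamma t_0}/g>0$. If $\psi(x_0,t_0)<0$, then by monotonicity $p$ vanishes near $x_0$ for all $t<t_0$, and we set $q=0$. If $\psi(x_0,t_0)=0$, choose $L$ with $g|\nabla\psi|^2<L<\psi_t$ at $(x_0,t_0)$. For $x$ near $x_0$ and $t_1<t_0$ near $t_0$,
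\[
p(x,t)\le\bigl(\psi(x,t_0)-L(t_0-t)\bigr)_+\qquad\text{for }t_1\le t<t_0 .
\]
Hence $p$ vanishes near $x_0$ for $t\le t_1$, and integration in time gives
\[
w(x,t_0)\le\frac{e^{-\gamma t_1}}{2L}\psi(x,t_0)^2=q(x-x_0)+o(|x-x_0|^2),\qquad q(\xi):=\frac{e^{-\gamma t_1}}{2L}\bigl(\nabla\psi(x_0,t_0)\cdot\xi\bigr)^2 .
\]
If $t_1$ is close enough to $t_0$, then $\Delta q=e^{-\gamma t_1}|\nabla\psi|^2/L<H(x_0,t_0)$. In both cases $x_0\notin\cl{\Omega_0}$, because $p\ge p_0$. Lemma~\ref{le:nondeg} now gives $(x_0,t_0)\notin S(p)$, a contradiction.

\smallskip
\textbf{4. $p$ is a supersolution.} The condition on $\{g=\infty\}$ is Lemma~\ref{le:saturated}. Let $\phi$ be a subbarrier with $\phi\prec p$ on $\partial_PE$. Note that $p_{*,E}=p$ on $E$. Suppose that the compact set
\[
Z:=\cl{\{\phi>0\}\cap E}\cap\{p_{*,E}\le\phi\}\subset E
\]
is not empty, and define $t_0$ and $Z_0$ as before. Then $p\ge\phi$ in $E\cap\{t<t_0\}$. If $p>0$ on $Z_0$, then a minimum point of $p-\phi$ over $Z_0$ is a local minimum of $(p-\phi)(\cdot,t_0)$. Step 1 gives $-\Delta\phi\ge G(p)\ge G(\phi)$ there, which is impossible for a subbarrier.

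So $p=0$ at some $(x_0,t_0)\in Z_0$. By monotonicity, $\phi(x_0,t)\le p(x_0,t)=0$ at slightly earlier times. Hence $(x_0,t_0)\in\partial\{\phi>0\}$, and we can choose $L>0$ with $\phi_t<L<g|\nabla\phi|^2$ at this point. Nearby we have $p(x,t)\ge(\phi(x,t_0)-L(t_0-t))_+$ for $t<t_0$. Integration in time gives
\[
w(x,t_0)\ge\Phi(x):=\frac{e^{-\gamma t_0}}{2L}\phi(x,t_0)^2\qquad\text{for $x$ near $x_0$ in }O:=\{\phi(\cdot,t_0)>0\}.
\]
Now $\Delta\Phi(x_0)=e^{-\gamma t_0}|\nabla\phi|^2/L>H(x_0,t_0)$, also when $g=\infty$. On the other hand, $\Delta w\le H+Cw$ and $w(x_0,t_0)=0$. Thus $w(\cdot,t_0)-\Phi$ is nonnegative and strictly superharmonic in $O$ near $x_0$, and it vanishes at $x_0$. Since $\partial O$ is $C^2$ near $x_0$, Hopf's lemma says that its gradient at $x_0$ is not zero. But $w(\cdot,t_0)$ and $\Phi$ are both $C^1$ and have a minimum at $x_0$. This is a contradiction.
\end{proof}

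\begin{corollary}\label{co:pressure}
For the whole family, $\halfliminf p_m=p$ and $\halflimsup p_m=p^*$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:exist} and Corollary~\ref{co:unique}, $p$ does not depend on the subsequence. Neither does $w$, by Lemma~\ref{le:obstacle}. So the whole family $w_m$ converges, and no extraction was needed.
\end{proof}

\begin{proposition}\label{pr:density}
$\rho_m\to1$ locally uniformly in $\{p>0\}$, and $\rho_m\to\rho^E$ locally uniformly in $\cl Q\setminus S(p)$.
\end{proposition}

\begin{proof}
The first assertion was noted before Lemma~\ref{le:obstacle}. For the second, we compute both half-relaxed limits at a point $(x_0,t_0)\notin S(p)$.

\textbf{1.} Take $t_1>t_0$ close to $t_0$ and $\theta>\rho^E(x_0,t_1)$. There are $c>0$ and a ball $B=B_{2r}(x_0)$, disjoint from $\Omega_0$, such that for large $m$
\[
w(\cdot,t_1)=0\quad\text{and}\quad e^{-\gamma t_1}\theta-\rho_{0,m}\ge2nc\qquad\text{on }\cl B .
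\]
Let $z=w_m(\cdot,t_1)-t_1\theta^m$. Where $z>0$, monotonicity gives $\rho_m(\cdot,t_1)>\theta$, and hence $\Delta z\ge2nc$ by \eqref{wm}. For large $m$ we also have $z\le cr^2$ on $\partial B$. Applying \eqref{MP} with $q=c|x-x_1|^2$, we find $z(x_1)\le0$ for each $x_1\in B_r(x_0)$. By monotonicity again,
\[
e^{-\gamma t_1}(t_1-t)\,\rho_m^m(x_1,t)\le w_m(x_1,t_1)\le t_1\theta^m\qquad\text{for }t<t_1 .
\]
Taking $m$-th roots gives $\halflimsup\rho_m\le\theta$ at $(x_0,t_0)$. Here $\theta$ can be arbitrarily close to $\rho^E(x_0,t_0)$.

\textbf{2.} For the lower bound we may assume that $\rho_0^E(x_0)>0$. Let $0<a<\rho_0^E(x_0)$ and $0<\beta<\gamma$. Take $\varphi\in C_c^\infty(\{\rho_0^E>a\})$ with $0\le\varphi\le a=\varphi(x_0)$. By Lemma~\ref{le:saturated}, $\psi=e^{\beta t}\varphi$ stays below a constant less than $1$ until some time after $t_0$. For large $m$, \eqref{dilute} shows that $\psi$ is a subsolution of \eqref{pme} until that time, and $\varphi\le\rho_{0,m}$. So $\halfliminf\rho_m\ge ae^{\beta t_0}$ at $(x_0,t_0)$. Now let $a\uparrow\rho_0^E(x_0)$ and $\beta\uparrow\gamma$.
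\end{proof}

\section{The perimeter of the positivity set}\label{se:BV}

The following proposition completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{pr:BV}
Suppose that $\rho^E(\cdot,t)<1$ on $\partial\Omega(t)$, and that $\rho_0^E$ is of bounded variation in a neighborhood of $\partial\Omega(t)$. Then $\Omega(t)$ has finite perimeter.
\end{proposition}

\begin{proof}
As $\Omega(0)=\Omega_0$, we may fix $t>0$. The set $\partial\Omega(t)$ is compact by Theorem~\ref{th:comparison}, and disjoint from $\cl{\Omega_0}$ by Lemma~\ref{le:super}. So it has a bounded neighborhood $N$ in which $F\ge H\ge c>0$ and $\rho_0\in BV(N)$. Since $0\le p^*\le p_M$ and $\Delta p^*\ge-\gamma$, Caccioppoli's inequality bounds $p^*(\cdot,s)$ in $H^1(N)$ uniformly in $s$. Hence $F(\cdot,t)\in BV(N)$.

Write $\chi=\chi_{\Omega(t)}$, and let a superscript $h$ denote translation by $h\in\R^n$. Where $\chi\ne\chi^h$, we have $\operatorname{sign}(w-w^h)=\chi-\chi^h$. Kato's inequality and \eqref{obstacle} therefore give
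\[
\Delta|w-w^h|\ge\operatorname{sign}(w-w^h)\,(F\chi-F^h\chi^h)\ge F|\chi-\chi^h|-|F-F^h| .
\]
Test this with a nonnegative $\zeta\in C_c^\infty(N)$ that equals $1$ near $\partial\Omega(t)$. For small $h$,
\[
c\int_{\R^n}|\chi-\chi^h|\le\int|w-w^h|\,|\Delta\zeta|+\int\zeta\,|F-F^h|\le C|h| .
\]
Thus $\chi\in BV(\R^n)$.
\end{proof}

We finish by showing that some regularity of $\rho_0^E$ is needed here. Free boundaries in obstacle problems with a merely continuous right-hand side are known to lose regularity; see Blank \cite{Bl}.

\begin{proposition}\label{pr:example}
Let $n=2$, $G(p)=1-p$ and $t=\log2$. There are data satisfying \eqref{data} for which $\rho^E(\cdot,t)<1$ on $\partial\Omega(t)$ and $\Omega(t)$ has infinite perimeter.
\end{proposition}

\begin{proof}
\textbf{1. The domain.} On the unit disk let
\[
b(z)=\frac18\sum_{j\ge1}j^{-1/2}z^{2^j},\qquad\varphi(z)=\int_0^ze^{b},\qquad\beta(z)=(1-|z|^2)\,b'(z).
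\]
Since $\sum_j2^j|z|^{2^j-1}\le2/(1-|z|)$, we have $|\beta|\le1/2$, and $\beta\to0$ as $|z|\to1$. Becker's theorem \cite{Be} states that $\varphi$ extends to a quasiconformal homeomorphism of the plane if $\sup(1-|z|^2)|z\varphi''/\varphi'|<1$. So the image $\Sigma$ of the disk is a bounded quasidisk. In particular, $\Sigma$ and its complement have positive lower density at every point of $\partial\Sigma$.

Suppose that $\Sigma$ had finite perimeter. Its measure-theoretic boundary, which is the whole Jordan curve $\partial\Sigma$, would have finite length \cite[\S5.8]{EG}. Then $\varphi'$ would lie in the Hardy space $H^1$ \cite[Theorem~6.8]{Po}, and $\operatorname{Re}b=\log|\varphi'|$ would have finite radial limits almost everywhere. But a lacunary trigonometric series that is Abel summable on a set of positive measure has square summable coefficients \cite[Ch.~V, \S6]{Z}, whereas $\sum1/j=\infty$. Hence $\Sigma$ has infinite perimeter.

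\smallskip
\textbf{2. The profile.} Define $\sigma(\varphi(z))=(1-|z|^2)^2|\varphi'(z)|^2$, and $\sigma=0$ outside $\Sigma$. This function is continuous by Koebe's theorem. At the point $\varphi(z)$, direct differentiation gives
\[
|\nabla\sigma|^2=4|\beta-2\bar z|^2\sigma,\qquad\Delta\sigma=4\bigl(4|z|^2-2-4\operatorname{Re}(z\beta)+|\beta|^2\bigr).
\]
Thus $\Delta\sigma\to8$ at $\partial\Sigma$. The distribution $\Delta\sigma$ has no part on $\partial\Sigma$. To see this, take a smooth $\Theta$ with $\Theta=0$ on $[0,1]$ and $\Theta'=1$ on $[2,\infty)$. Since $|\nabla\sigma|^2\le C\sigma$, the Laplacians of $\Theta(k\sigma)/k$ are uniformly bounded, and they converge pointwise to $\chi_\Sigma\Delta\sigma$ as $k\to\infty$.

\smallskip
\textbf{3. The data.} Fix $\zeta\in C_c^\infty(\Sigma)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. For small $\eta>0$, let $\Omega_0=B_\eta(0)$, and let $q>0$ be the bounded solution of $q-\Delta q=\chi_{\Omega_0}$ in $\R^2$. The function
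\[
\tilde w=\zeta q+\eta(1-\zeta)\sigma
\]
is positive exactly on $\Sigma$. In $\Sigma$, the function $A=\Delta\tilde w-\tilde w+\chi_{\Omega_0}$ is continuous, vanishes near $\cl{\Omega_0}$, and tends to $8\eta$ at $\partial\Sigma$. Extend it by $8\eta$ outside $\Sigma$. As $\eta\to0$, $q\to0$ in $C^2$ away from the origin, so $|A|<1$ for small $\eta$. Set $\rho_0^E=\frac12(1-A)\zeta_1$, where $\zeta_1\in C_c(\R^2)$, $0\le\zeta_1\le1$, and $\zeta_1=1$ on $\cl\Sigma$. Then \eqref{data} holds, and $z=\tilde w/2$ satisfies
\[
z\ge0,\qquad\Delta z-z\le\tfrac12-\rho_0,\qquad\text{with equality in }\{z>0\}.
\]
For our $G$ we have $F=e^{-t}-\rho_0+w$, so by \eqref{obstacle} the function $w(\cdot,\log2)$ solves the same problem. Two continuous, compactly supported solutions $z_1,z_2$ coincide, because $z_1-z_2$ is subharmonic where it is positive. Hence $\Omega(\log2)=\Sigma$, while $\rho^E(\cdot,\log2)=1-8\eta$ on $\partial\Sigma$.
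\end{proof}

\end{document}
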